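\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title[High-dimensional random walks with arbitrary norms]{High-Dimensional Random Walks with Arbitrary Norms:\\ A L\'evy--It\^o Decomposition}
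\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Gromov--Hausdorff limits of paths of random walks with independent identically distributed steps in normed spaces of growing dimension. Nothing is assumed about the norms or the laws of the steps. Every limit is described by a series consisting of a deterministic spiral, Brownian motions and compensated Poisson jumps, measured in an exchangeable random seminorm. We give necessary and sufficient conditions for tightness and for the limit to be deterministic, and an explicit formula for the limits of walks with negligible steps. The method also yields a central limit theorem valid in all Banach spaces: the limit laws of norms of sums of independent, uniformly negligible vectors are exactly the laws of supremum norms of Gaussian sequences.
\end{abstract}

\maketitle

\section{Introduction}

For every $d\in\N$, let $E_d$ be a real separable Banach space with norm $\|\cdot\|$, and let $\B_d$ be the closed unit ball of its dual. The principal example is $\R^d$ with a norm that depends on $d$ in an arbitrary way. Given independent copies $X_1^{(d)},X_2^{(d)},\ldots$ of a random vector $X^{(d)}$ in $E_d$, put
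\[
S_0^{(d)}:=0,\qquad S_k^{(d)}:=X_1^{(d)}+\cdots+X_k^{(d)},\quad k\in\N.
\]
Fix integers $n=n(d)\to\infty$ and regard the path
\[
\cM_d:=\{S_0^{(d)},S_1^{(d)},\ldots,S_n^{(d)}\}
\]
as a finite metric space. Normalizing constants are absorbed into the norm. Convergence of random compact metric spaces always means convergence in distribution with respect to the Gromov--Hausdorff distance; see \cite[Chapter~7]{BBI}.

Which spaces can be limits of $\cM_d$? Kabluchko and Marynych \cite{KM} raised this question for the Euclidean norm. For square-integrable steps spread over many coordinates, they obtained the Wiener spiral, that is, $[0,1]$ with the metric $\sqrt{|t-s|}$. For heavy-tailed, asymptotically orthogonal steps, Kabluchko, Marynych and Raschel \cite{KMR} found a random limit, the range of a crinkled subordinator. Jin \cite{Jin} extended the first result to $\ell^p$-norms with $p<\infty$. Jin and Molchanov \cite{JM} extended the second to $p\le\infty$, for steps whose large coordinates do not overlap. Bridges and multiple sums are treated in \cite{JinB,JMM}. These papers give sufficient conditions for convergence to particular limits, and their proofs use the explicit form of the norm.

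In a fixed finite-dimensional space the corresponding question has a complete answer: the limits of random walks are the L\'evy processes, and each of these is the sum of a drift, a Brownian motion and compensated Poisson jumps. In a fixed Banach space, the conditions for convergence of the sums involve the geometry of the space \cite{AG,LT}. Here the sums need not converge in any space, since only the distances between them are required to converge.

We show that the classical answer survives for all norms, with two changes. First, the decomposition acquires a further term, a deterministic spiral. Second, the norm in which the terms are measured is itself random, and it is exchangeable in the jumps. The Wiener spiral and the crinkled subordinator are special cases in which only one type of term is present. We also show that the norm of a sum of small independent vectors always has the limit law of the supremum norm of a Gaussian sequence. Gaussian approximation theorems such as \cite{CCK} compare a sum with the Gaussian vector having the same mean and covariance, and they need a bound on the complexity of the dual ball. Without such a bound that comparison fails, while our statement remains true.

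The proof rests on the fact that the small steps act on the norm only through boundedly many linear functionals and a deterministic correction. For Gaussian vectors this phenomenon is the subject of the sparsification theorems of De, Nadimpalli, O'Donnell and Servedio \cite{DNOS} and Nadimpalli \cite{Nad}. It is also related to the older theory of measurable seminorms \cite[Chapter~4]{Bog}. We prove a version for general independent summands by combining Sudakov's minoration, the self-bounding argument from the theory of empirical processes \cite{BLM}, and a differential equation for characteristic functions in the manner of Stein and Tikhomirov \cite{Tikh}. The construction of walks with a prescribed limit uses the sampling argument familiar from exchangeable arrays and graph limits \cite{Kall,LS}.

\section{Assumptions, definitions and main results}

\subsection{Assumptions}
We usually omit the index $d$. Unless stated otherwise, limits and the symbol $o(1)$ refer to $d\to\infty$. None of the following conditions is a standing hypothesis.
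\begin{enumerate}[label={\rm(\alph*)}]
\item The sequence $(\|S_n\|)_{d\in\N}$ is tight.
\item For every $\eps>0$, $\lim_{t\to0+}\limsup_{d\to\infty}\mmp\{\|S_{\lfloor nt\rfloor}\|>\eps\}=0$.
\item For every $\eps>0$, $n\,\mmp\{\|X\|>\eps\}\to0$.
\item $\sup_{a\in\B_d}n\,\E\bigl(a(X)^2\ind_{\{\|X\|\le1\}}\bigr)\to0$.
\end{enumerate}
Condition (b) does not follow from (a). A counterexample is $X$ uniform on the basis vectors of $\R^{n^3}$ with the maximum norm.

\subsection{L\'evy seminorms and L\'evy--It\^o series}
The seminorms on a real vector space with a countable basis form a Polish space under pointwise convergence. This convergence is locally uniform on finite-dimensional subspaces. A family of random seminorms is tight if their values at each basis vector are tight.

Let $\cS$ be the linear span of the indicators $\ind_{(s,t]}$ with rational $0\le s<t$. A \emph{rational set} is a finite union of such intervals. A \emph{rearrangement} is a bijection of $(0,\infty)$ which, for some $q\in\N$, permutes finitely many of the intervals $((k-1)/q,k/q]$ by translations and fixes the others. The $d$-th walk defines the random seminorm
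\[
N_d(f):=\Bigl\|\sum_{k\ge1}f(k/n)X_k\Bigr\|,\qquad f\in\cS .
\]

\begin{definition}
A random seminorm $N$ on $\cS$ is a \emph{L\'evy seminorm} if:
\begin{enumerate}[label={\rm(L\arabic*)}]
\item for every rearrangement $\theta$, the seminorm $f\mapsto N(f\circ\theta)$ has the same law as $N$;
\item the restrictions of $N$ to the functions supported by two disjoint rational sets are independent;
\item $N(\ind_{(0,t]})\to0$ in probability as $t\to0+$.
\end{enumerate}
Its \emph{range} $\cR(N)$ is the completion of $\Q\cap[0,1]$ under the pseudometric $\rho(s,t):=N(\ind_{(s,t]})$, $s\le t$, with points at distance zero identified.
\end{definition}

Let $V$ be the direct sum of $\cS$ and a vector space $F$ with basis $v_j,w_l,e_{l,i}$, where $j,l,i\in\N$. For $I\subset\N^2$, let $V_I$ be the span of $\cS$, all $v_j$ and $w_l$, and those $e_{l,i}$ for which $(l,i)\in I$. Call a random seminorm $\Psi$ on $V$ \emph{admissible} if:
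\begin{enumerate}[label={\rm(A\arabic*)}]
\item almost surely, $\Psi(f\circ\theta+y)=\Psi(f+y)$ for all $f\in\cS$, $y\in F$ and all rearrangements $\theta$;
\item for each $l$, the law of $\Psi$ is invariant under finite permutations of $e_{l,1},e_{l,2},\ldots$;
\item the restrictions of $\Psi$ to $V_I$ and $V_J$ are independent whenever $I\cap J=\varnothing$.
\end{enumerate}
In particular, $\Psi$ is deterministic on $V_\varnothing$. Let $W_1,W_2,\ldots$ be standard Brownian motions. For each $l$, let $\tau_{l,1},\tau_{l,2},\ldots$ be the arrival times of a Poisson process with rate $\lambda_l\in[0,\infty)$. If $\lambda_l=0$, we put $\tau_{l,i}=\infty$ and use the convention $f(\infty)=0$. Suppose that all these processes and $\Psi$ are independent, and define
\begin{equation}\label{eq:A}
A_m(f):=\sum_{j\le m}\Bigl(\int f\,\dd W_j\Bigr)v_j+\sum_{l\le m}\Bigl(\sum_{i}f(\tau_{l,i})e_{l,i}-\Bigl(\int f\,\dd t\Bigr)w_l\Bigr).
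\end{equation}

\begin{definition}
A random seminorm on $\cS$ has a \emph{L\'evy--It\^o representation} if it has the same law as a random seminorm $N$ such that, for some data as above with $\Psi$ admissible,
\[
N(f)=\lim_{m\to\infty}\Psi(f+A_m(f))\quad\text{in probability, for every }f\in\cS.
\]
\end{definition}

In this case $\rho(s,t)$ is the limit of $\Psi(\Lambda_m(t)-\Lambda_m(s))$, where
\begin{equation}\label{eq:series}
\Lambda_m(t):=\ind_{(0,t]}+\sum_{j\le m}W_j(t)v_j+\sum_{l\le m}\Bigl(\sum_{i:\,\tau_{l,i}\le t}e_{l,i}-tw_l\Bigr).
\end{equation}
The first term is the spiral. The remaining terms form a partial sum of the usual L\'evy--It\^o series.

\subsection{Main results}
The first theorem reduces the problem to the study of L\'evy seminorms.

\begin{theorem}\label{thm:tight}
\begin{enumerate}[label={\rm(\roman*)}]
\item The sequence $(\cM_d)$ is tight if and only if {\rm(a)} and {\rm(b)} hold. In this case every subsequence has a further subsequence along which $N_d$ converges in distribution to a L\'evy seminorm.
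\item If $N_d$ converges in distribution to a L\'evy seminorm $N$, then $\cR(N)$ is a.s.\ compact and $\cM_d\Longrightarrow\cR(N)$.
\item Every L\'evy seminorm is the limit in distribution of $N_d$ for suitable walks in finite-dimensional spaces.
\end{enumerate}
\end{theorem}

The main result describes all L\'evy seminorms.

\begin{theorem}\label{thm:main}
A random seminorm satisfying {\rm(L3)} is a L\'evy seminorm if and only if it has a L\'evy--It\^o representation. Consequently, the limits of paths of random walks in arbitrary normed spaces are exactly the spaces $\cR(N)$, where $N$ satisfies {\rm(L3)} and has a L\'evy--It\^o representation.
\end{theorem}

We make no claim that the representation is unique. For walks with negligible steps it reduces to an explicit formula. Let $L_1,L_2,\ldots$ be real processes such that each $(L_1,\ldots,L_k)$ is a Brownian motion with arbitrary drift and arbitrary, possibly degenerate, covariance. Let $\varphi_i^+$ and $\varphi_i^-$ be continuous, concave, nondecreasing functions on $[0,\infty)$ that vanish at $0$. For $s\le t$, put
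\begin{equation}\label{eq:sup}
\rho(s,t):=\sup_{i\in\N}\max\bigl\{L_i(t)-L_i(s)+\varphi_i^+(t-s),\;L_i(s)-L_i(t)+\varphi_i^-(t-s)\bigr\}.
\end{equation}

\begin{theorem}\label{thm:cont}
The limits of $\cM_d$ for walks satisfying {\rm(c)} are exactly the completions of $(\Q\cap[0,1],\rho)$, where $\rho$ has the form \eqref{eq:sup}, each $\rho(0,t)$ is a.s.\ finite, and $\rho(0,t)\to0$ in probability as $t\to0+$.
\end{theorem}

Next we determine when the path freezes, as it does in \cite{KM,Jin}. Call a continuous function $\varphi:[0,1]\to[0,\infty)$ a \emph{profile} if $\varphi(0)=0$, $\varphi(t)/t$ is nonincreasing, and $\varphi(t)+t\varphi(1)$ is nondecreasing. Write $[0,1]_\varphi$ for $[0,1]$ with the distance $\varphi(|t-s|)$; this is a single point if $\varphi\equiv0$.

\begin{theorem}\label{thm:freeze}
\begin{enumerate}[label={\rm(\roman*)}]
\item Assume {\rm(a)} and {\rm(b)}. All subsequential limits of $\cM_d$ are deterministic if and only if {\rm(c)} and {\rm(d)} hold.
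\item The deterministic limits are exactly the spaces $[0,1]_\varphi$, where $\varphi$ is a profile.
\item For a profile $\varphi$, we have $\cM_d\Longrightarrow[0,1]_\varphi$ if and only if $\|S_{\lfloor nt\rfloor}\|\to\varphi(t)$ in probability for every $t\in[0,1]$.
\end{enumerate}
\end{theorem}

The last theorem needs neither identical distribution nor condition (b). By a Gaussian sequence we mean a sequence of jointly Gaussian variables, not necessarily centred or nondegenerate.

\begin{theorem}\label{thm:clt}
For each $d$, let $(X_{d,k})_k$ be finitely many independent random vectors in $E_d$, and suppose that $\max_k\|X_{d,k}\|\to0$ in probability. If $\|\sum_kX_{d,k}\|$ converges in distribution, then the limit is the law of $\sup_{i}|G_i|$ for some Gaussian sequence $(G_i)_{i\in\N}$. Conversely, every law of this form on $[0,\infty)$ occurs as such a limit, even with identically distributed summands.
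\end{theorem}

Taking $E_d$ to be a space of functions with the supremum norm, we obtain a description of the limit laws of suprema of empirical processes with negligible summands, with no entropy or Donsker condition.

\subsection{Examples}

\begin{example}[Spirals]
The choice $\Psi(f+y)=\|f\|_{L^2}$ gives the Wiener spiral. Profiles need not be monotone. For instance, $\varphi(t)=\max\{t,\min(5t,1)-t\}$ is a profile that decreases on $[1/5,1/2]$.
\end{example}

\begin{example}[Crinkled subordinators]
Write the L\'evy measure of a drift-free subordinator as $\sum_l\lambda_l\nu_l$ with probability measures $\nu_l$, and let $y_{l,i}$ be independent with laws $\nu_l$. Let the value of $\Psi$ at a vector be $(\sum_{l,i}c_{l,i}^2y_{l,i})^{1/2}$, where $c_{l,i}$ is the coefficient of $e_{l,i}$. Then $\rho(s,t)^2$ is the increment of the subordinator over $(s,t]$, and we recover the limit of \cite{KMR}.
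\end{example}

\begin{example}[A random graph on the jumps]
Let $\lambda_1=1$ and $\lambda_l=0$ for $l\ge2$. Join each pair of positive integers by an edge independently with probability $1/2$. With $c_i$ the coefficient of $e_{1,i}$, let the value of $\Psi$ be $\max\{\max_i|c_i|,\max_{i\sim j}|c_i+c_j|\}$. The resulting L\'evy seminorm determines the graph. Since the graphon of this graph is not $\{0,1\}$-valued, its edges are not a function of independent marks of their endpoints. Thus pairs of jumps can carry randomness of their own.
\end{example}

\begin{example}[A divergent series]
Let the value of $\Psi$ be $\max_j|z_j|/\sqrt{\log(j+1)}$, where $z_j$ is the coefficient of $v_j$. Then $\rho(s,t)=\sup_j|W_j(t)-W_j(s)|/\sqrt{\log(j+1)}$ is a.s.\ finite, but $(\Lambda_m(t))_m$ is not a Cauchy sequence for $t>0$. Hence Theorem~\ref{thm:main} can only assert convergence of the norms of the partial sums \eqref{eq:series}.
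\end{example}

\begin{example}[Failure of the usual Gaussian approximation]
Let $X$ be uniform on $\{\pm e_1/n,\ldots,\pm e_{n^3}/n\}$ in $\ell^1$. Then $\|S_n\|\to1$ in probability, while the Gaussian vector with the same mean and covariance has norm of order $n$.
\end{example}

\section{Proof of Theorem~\ref{thm:tight}}

The standard inequalities used below are collected in the Appendix. By \eqref{eq:MS}, condition (b) is equivalent to
\begin{equation}\label{eq:bmax}
\lim_{t\to0+}\limsup_{d\to\infty}\mmp\Bigl\{\max_{k\le nt}\|S_k\|>\eps\Bigr\}=0,\qquad\eps>0.
\end{equation}

\step{Necessity of (a) and (b).} On a compact subset of the Gromov--Hausdorff space, the diameter is bounded, and so is the largest size of an $r$-separated set for each $r>0$. Hence tightness of $(\cM_d)$ implies (a).

Suppose that (b) fails. Then, along a subsequence, there are integers $k_d=o(n)$ such that $\mmp\{\|S_{k_d}\|>\eps\}$ is bounded away from zero for some $\eps>0$. Apply Lemma~\ref{lem:spread} to $Y=S_{k_d}$. For every $J$, the points $S_{k_d},\ldots,S_{Jk_d}$ belong to $\cM_d$ when $d$ is large. So there is $r>0$ such that, for every $K$, infinitely many of the spaces $\cM_d$ contain an $r$-separated set of size $K$ with probability at least $1/2$. This contradicts tightness.

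\step{Compactness of $(N_d)$.} Assume (a) and (b). By (a) and \eqref{eq:MS}, the sequence $(N_d)$ is tight. Let $\eta_d$ be a Poisson process on $(0,\infty)\times E_d$ with intensity $\dd t\otimes\mu_d$, where $\mu_d:=n\mmp\{X\in\cdot\}$, and put
\begin{equation}\label{eq:S}
S(f):=\int f(t)\,x\,\eta_d(\dd t,\dd x),\qquad f\in\cS.
\end{equation}
We can arrange that $S(\ind_{(0,t]})=S_{\Pi(nt)}$, where $\Pi$ is a unit Poisson process independent of the walk. Since $\Pi(nt)-\lfloor nt\rfloor=o(n)$ in probability, \eqref{eq:bmax} gives
\begin{equation}\label{eq:depoisson}
N_d(f)-\|S(f)\|\to0\quad\text{in probability},\qquad f\in\cS.
\end{equation}
The seminorm $\|S(\cdot)\|$ satisfies (L1) and (L2), so every subsequential limit of $N_d$ does too. Property (L3) follows from (b). Once (ii) is proved, this shows that $(\cM_d)$ is relatively compact in distribution, and hence tight.

\step{Proof of (ii).} Since $\|S_{\lfloor nt\rfloor}\|\Longrightarrow\rho(0,t)$ for rational $t$, property (L3) and \eqref{eq:MS} imply \eqref{eq:bmax}. Put $\cM_d^q:=\{S_{\lfloor nj/q\rfloor}:0\le j\le q\}$, and let $d_H$ denote the Hausdorff distance. We claim that
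\begin{equation}\label{eq:grid}
\lim_{q\to\infty}\limsup_{d\to\infty}\mmp\{d_H(\cM_d,\cM_d^q)>2\eps\}=0,\qquad\eps>0.
\end{equation}
Let $k_0:=0$ and $k_{i+1}:=\min\{k>k_i:\|S_k-S_{k_i}\|>\eps\}$. The gaps $k_{i+1}-k_i$ are independent copies of $k_1$, up to the first infinite one. By \eqref{eq:bmax}, there is $t_0>0$ such that $\mmp\{k_1>nt_0\}\ge1/2$ for large $d$. Hence $\limsup_d\mmp\{k_I\le n\}\to0$ as $I\to\infty$. For fixed $I$, the probability that one of the first $I$ gaps is at most $2n/q$ is bounded by $I\,\mmp\{k_1\le 2n/q\}$, which vanishes as $d\to\infty$ and then $q\to\infty$. Outside these two events, every block $[k_i,k_{i+1})$ that meets $[0,n]$ contains an index $\lfloor nj/q\rfloor$ with $j\le q$. This proves \eqref{eq:grid}.

Let $\cR^q$ be the image of $\{0,1/q,\ldots,1\}$ in $\cR(N)$. Then $\cM_d^q\Longrightarrow\cR^q$. If $q$ divides $q'$, the portmanteau theorem gives
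\[
\mmp\{d_H(\cR^{q'},\cR^q)>2\eps\}\le\limsup_{d\to\infty}\mmp\{d_H(\cM_d,\cM_d^q)>2\eps\}.
\]
Taking $q'=k!\to\infty$, we may replace $\cR^{q'}$ by $\cR(N)$. Thus $d_H(\cR(N),\cR^q)\to0$ in probability. Therefore $\cR(N)$ is a.s.\ totally bounded, hence compact, and Theorem~3.2 in \cite{Bill} yields $\cM_d\Longrightarrow\cR(N)$.

\step{Proof of (iii).} Fix $n,p\in\N$ and put $I_k:=((k-1)/n,k/n]$. For $\mathbf i\in\N^p$, define a seminorm on $\R^p$ by $N_{\mathbf i}(c):=N(\sum_{k\le p}c_k\ind_{I_{i_k}})$. By (L1), $N_{\mathbf i}$ has the law of $N_{(1,\ldots,p)}$ if the entries of $\mathbf i$ are distinct. By (L2), $N_{\mathbf i}$ and $N_{\mathbf j}$ are independent if $\mathbf i$ and $\mathbf j$ have no common entry. Computing the mean and the variance, we find that for bounded continuous $g$,
\[
D^{-p}\sum_{\mathbf i\in\{1,\ldots,D\}^p}g(N_{\mathbf i})\longrightarrow\E g(N_{(1,\ldots,p)})\quad\text{in }L^2,\quad D\to\infty.
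\]
Consequently, there are $D$ and a deterministic realization of $N$ for which the empirical law of these $N_{\mathbf i}$ is as close as we wish to the law of $N_{(1,\ldots,p)}$. Equip the span of $\ind_{I_1},\ldots,\ind_{I_D}$ with this realization, factor out its kernel, and let $X$ be the class of a uniformly chosen $\ind_{I_k}$. The law of the seminorm $c\mapsto\|\sum_{k\le p}c_kX_k\|$ is then precisely this empirical law. Take $n=d!$ and $p=nd$, and let the error tend to zero sufficiently fast. This gives $N_d\Longrightarrow N$. \qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Three lemmas on small steps}
The first lemma shows that the dual ball is uniformly totally bounded in the covariance metric.

\begin{lemma}\label{lem:net}
For all $\eps,K>0$ there are $k\in\N$ and $\delta>0$ with the following property. Let $\Xi$ be a vector in a separable Banach space with $\E\|\Xi\|^2\le K^2$. Suppose that $\Xi$ is either a finite sum of independent centred vectors of norm at most $\delta$, or a compensated compound Poisson vector with jumps of norm at most $\delta$. Then the dual unit ball has an $\eps$-net of $k$ points for the pseudometric $(\E(a(\Xi)-a'(\Xi))^2)^{1/2}$.
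\end{lemma}

\begin{proof}
Choose $k$ with $c\eps\sqrt{\log k}>K$, where $c$ is the constant in \eqref{eq:sudakov}. If no $\delta$ works, there is a sequence of vectors $\Xi$ with $\delta\to0$, each admitting functionals $a_1,\ldots,a_k$ at mutual distances at least $\eps$. The vectors $(a_i(\Xi))_{i\le k}$ are bounded in $L^2$. By Lindeberg's theorem, a subsequence converges, together with the covariances, to a centred Gaussian vector $G$. Uniform integrability gives $\E\max_iG_i\le K$, which contradicts \eqref{eq:sudakov}.
\end{proof}

Put $D_m:=\{x\in E_d:\|x\|\le1/m\}$. Given finite measures $\mu_d$ on $E_d$, write $|\cdot|_m$ for the norm of $L^2(D_m,\mu_d)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(D_1,\mu_d)$. The next lemma selects the functionals that will become Brownian motions.

\begin{lemma}\label{lem:rank}
Suppose that $\sigma:=\limsup_d\sup_{a\in\B_d}|a|_1<\infty$. Suppose also that for every $\eps>0$ there are $k$ and $m$ such that, for large $d$, $\B_d$ has an $\eps$-net of $k$ points for $|\cdot|_m$. Then, along a subsequence, there are $j_0\in\{0,1,\ldots,\infty\}$, integers $m(d)\to\infty$ that may be taken to grow arbitrarily slowly, and functions $b_j=b_{d,j}$ with the following properties. Each $b_j$ is a continuous linear functional multiplied by $\ind_{D_{m(d)}}$, and $b_j=0$ for $j>j_0$. With
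\[
v_j^{(d)}:=\int x\,b_j(x)\,\mu_d(\dd x),\qquad r_m(x):=x-\sum_{j\le m}b_j(x)v_j^{(d)},
\]
we have:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sup|b_j|\to0$, and $\langle b_i,b_j\rangle\to\delta_{ij}$ for $i,j\le j_0$;
\item $\limsup_d\|\sum_jz_jv_j^{(d)}\|\le\sigma(\sum_jz_j^2)^{1/2}$ for every finitely supported $z$;
\item $\|\int b_jr_m\,\dd\mu_d\|\to0$ for $j\le m$;
\item $\eps_m:=\limsup_d\sup_{a\in\B_d}|a\circ r_m|_m$ tends to zero as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the nets for $\eps=1,1/2,1/3,\ldots$ one after another as $a_1,a_2,\ldots$, with the dependence on $d$ suppressed. Pass to a subsequence along which $|a_i|_m^2\to s_i(m)$ for all $i$ and $m$. The numbers $s_i(m)$ decrease in $m$ to limits $s_i$. If $m(d)\to\infty$ slowly enough, then $g_i:=a_i\ind_{D_{m(d)}}$ satisfies $\langle g_i,g_i\rangle\to s_i$ for every $i$.

Along a further subsequence, all inner products $\langle g_i,g_{i'}\rangle$ converge. Their limits are the inner products $(h_i,h_{i'})$ of vectors that span a dense subspace of a Hilbert space, of dimension $j_0$ say. The Gram--Schmidt procedure gives an orthonormal basis $(u_j)$ consisting of finite linear combinations of the $h_i$. Let $b_j$ be the same combination of the $g_i$.

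Property (i) is now clear. Property (ii) follows from $a(v_j^{(d)})=\langle a,b_j\rangle$ and the Cauchy--Schwarz inequality. For (iii), note that the integral equals $v_j^{(d)}-\sum_{i\le m}\langle b_j,b_i\rangle v_i^{(d)}$.

Finally, $a\circ r_m=a-\sum_{j\le m}\langle a,b_j\rangle b_j$. By (i), the right-hand side is a linear operator on $L^2(D_m,\mu_d)$ of norm at most $1+o(1)$, applied to $a$. Moreover,
\[
\lim_{d\to\infty}|a_i\circ r_m|_m^2=s_i(m)-\sum_{j\le\min(m,j_0)}(h_i,u_j)^2\longrightarrow s_i-(h_i,h_i)=0,\qquad m\to\infty.
\]
The net for $\eps=1/p$ is finite and remains a net for all larger $m$. Hence $\limsup_m\eps_m\le1/p$ for every $p$.
\end{proof}

The third lemma is the central step. It says that, inside the norm, a remainder uncorrelated with the selected functionals can be averaged out. Below, $C$ denotes an absolute constant.

\begin{lemma}\label{lem:decouple}
Fix $M\in\N$. For each $d$, let $v:\R^M\to E_d$ be a linear map, and let $(T,Z)=\sum_k(\xi_k,\zeta_k)$ be a finite sum of independent centred random elements of $E_d\times\R^M$ with $\|\xi_k\|\le\delta_d$ and $|\zeta_k|\le\beta_d$. Assume that $\delta_d$, $\|v\|$, $\E\|T\|^2$ and $\E|Z|^2$ are bounded, that $\beta_d\to0$, and that $\|\E(Z_jT)\|\to0$ for all $j\le M$. Put
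\[
\psi(y):=\E\|y+T\|,\qquad R(y):=\|y+v(Z)+T\|-\psi(y+v(Z)),\qquad y\in E_d.
\]
Then
\begin{gather}
\sup_{y}|\E R(y)|\to0,\label{eq:dec1}\\
\limsup_{d\to\infty}\sup_y\E|R(y)|\le C\limsup_{d\to\infty}\Bigl(\sup_{a\in\B_d}\E a(T)^2+\delta_d\,\E\|T\|\Bigr)^{1/2}.\label{eq:dec2}
\end{gather}
The same holds if $(T,Z)$ is a compensated compound Poisson vector whose jumps satisfy the same bounds.
\end{lemma}

\begin{proof}
We first reduce the Poisson case to the other one. Realize $(T,Z)$ at time $1$ of a compensated compound Poisson process. Cut $[0,1]$ into equal intervals, retain a jump only if it is alone in its interval, and centre the contribution of each interval. This at most doubles $\delta_d$ and $\beta_d$. For fixed $d$, the resulting sums converge to $(T,Z)$ in $L^2$ as the mesh tends to zero, and then $R(y)$ converges in $L^1$ uniformly in $y$. So it suffices to treat finite sums.

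\step{The variance.} Fix $y$, and choose measurably a random $a\in\B_d$ with $a(y+T)=\|y+T\|$. Define $\partial_k$ and $\kappa_k$ by
\begin{equation}\label{eq:kappa}
\partial_k:=\|y+T\|-\|y+T-\xi_k\|=a(\xi_k)-\kappa_k .
\end{equation}
Since $\|y+T-\xi_k\|\ge a(y+T-\xi_k)$, we have $0\le\kappa_k\le2\delta_d$. Jensen's inequality gives $\E\partial_k\ge0$, whence
\begin{equation}\label{eq:selfbound}
\sum_k\E\kappa_k\le\E a(T)\le\E\|T\|.
\end{equation}
Using the Efron--Stein inequality, the bound $\partial_k^2\le2a(\xi_k)^2+4\delta_d\kappa_k$ and \eqref{eq:contr1}, we obtain, uniformly in $y$,
\begin{equation}\label{eq:var}
\operatorname{Var}\|y+T\|\le\sum_k\E\partial_k^2\le C\Bigl(\sup_{a\in\B_d}\E a(T)^2+\delta_d\,\E\|T\|\Bigr).
\end{equation}

\step{Asymptotic independence.} Take any sequence $y=y_d$, and consider the random functions
\[
H(z):=\|y+v(z)+T\|-\psi(y+v(z)),\qquad z\in\R^M.
\]
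They are centred, uniformly Lipschitz, and bounded in absolute value by $\|T\|+\E\|T\|$. Thus every subsequence has a further one along which the covariance of $Z$ converges and $(H,Z)\Longrightarrow(H_\infty,Z_\infty)$, with locally uniform convergence in the first component. We claim that $H_\infty$ and $Z_\infty$ are independent.

Fix $z_1,\ldots,z_p,c\in\R^M$ and $\alpha_1,\ldots,\alpha_p\in\R$. Put $\gamma_k:=c\cdot\zeta_k$ and $s^2:=\lim_d\sum_k\E\gamma_k^2$. For $u\in[0,1]$, put
\[
\Theta:=\sum_{q\le p}\alpha_qH(z_q)+u\sum_k\gamma_k,\qquad\chi(u):=\E e^{{\rm i}\Theta}.
\]
Let $\Theta-\Delta_k$ be the variable obtained from $\Theta$ by deleting $(\xi_k,\zeta_k)$ from the sum $(T,Z)$, with $\psi$ kept fixed. It is independent of the centred variable $\gamma_k$. Applying \eqref{eq:kappa} at the points $y+v(z_q)$, we can write
\[
\Delta_k=\sum_q\alpha_q\bigl(a_q(\xi_k)-\kappa_{q,k}\bigr)+u\gamma_k,
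\]
where the random functionals $a_q\in\B_d$ do not depend on $k$. By \eqref{eq:var}, $\sum_k\E\Delta_k^2$ is bounded. Taylor's formula therefore gives
\[
\chi'(u)={\rm i}\sum_k\E\bigl[\gamma_ke^{{\rm i}\Theta}(1-e^{-{\rm i}\Delta_k})\bigr]=-\E\Bigl[e^{{\rm i}\Theta}\sum_k\gamma_k\Delta_k\Bigr]+O(\beta_d).
\]
Furthermore,
\[
\sum_k\gamma_k\Delta_k=\sum_q\alpha_qa_q\Bigl(\sum_k\gamma_k\xi_k\Bigr)-\sum_q\alpha_q\sum_k\gamma_k\kappa_{q,k}+u\sum_k\gamma_k^2 .
\]
The first term tends to zero in $L^1$, because \eqref{eq:contr2} gives
\[
\E\Bigl\|\sum_k\gamma_k\xi_k\Bigr\|\le\|\E((c\cdot Z)T)\|+4|c|\beta_d\,\E\|T\|\to0 .
\]
The second term is $O(\beta_d)$ in $L^1$ by \eqref{eq:selfbound}. The third converges to $us^2$, since $\sum_k\gamma_k^2$ has variance $O(\beta_d^2)$. Hence $\chi'(u)=-us^2\chi(u)+o(1)$ uniformly in $u$, and so $\chi(1)=e^{-s^2/2}\chi(0)+o(1)$. The joint characteristic function of $(H_\infty(z_q))_q$ and $Z_\infty$ thus factorizes, which proves the claim.

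\step{Conclusion.} The variables $R(y)=H(Z)$ are uniformly integrable and converge in distribution to $H_\infty(Z_\infty)$. By independence,
\[
\E H_\infty(Z_\infty)=0,\qquad\E|H_\infty(Z_\infty)|\le\sup_z\bigl(\E H_\infty(z)^2\bigr)^{1/2}.
\]
The last quantity is controlled by \eqref{eq:var} and Fatou's lemma. Since the sequence $y_d$ was arbitrary, \eqref{eq:dec1} and \eqref{eq:dec2} follow.
\end{proof}

\subsection{Construction of the representation}

\begin{prop}\label{prop:main}
Let $\mu_d$ be finite measures on $E_d$, and define $S(f)$ by \eqref{eq:S}. Assume that $\|S(\ind_{(0,1]})\|$ is tight, that $\limsup_d\mu_d\{\|x\|>\eps\}$ is finite for every $\eps>0$, and that this upper limit tends to zero as $\eps\to\infty$. Then, along a subsequence, $\|S(\cdot)\|$ converges in distribution to a random seminorm with a L\'evy--It\^o representation.
\end{prop}

\begin{proof}
Put $C_1:=E_d\setminus D_1$ and $C_l:=D_{l-1}\setminus D_l$ for $l\ge2$. Pass to a subsequence along which $\mu_d(C_l)\to\lambda_l<\infty$ for every $l$. If $\lambda_1=0$, delete the part of $\mu_d$ on $C_1$; this changes $S(f)$ only with probability $o(1)$.

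\step{Step 1: Decomposition of the sum.} The sum of the jumps of $\eta_d$ in $(0,1]\times D_1$ coincides with $S(\ind_{(0,1]})$ on an event that is independent of this sum and has probability bounded away from zero. Its norm is therefore tight, and by Lemma~\ref{lem:moment} it is bounded in $L^2$. Let $\widetilde\eta_d$ be the compensated process, and put
\[
U_m(f):=\int_{(0,\infty)\times D_m}f(t)\,x\,\widetilde\eta_d(\dd t,\dd x).
\]
By Jensen's inequality, $\E\|U_m(f)\|^2\le K(f)^2$, with $K(f)$ independent of $m$ and $d$. Lemma~\ref{lem:net}, applied to $U_m(\ind_{(0,1]})$, shows that the hypotheses of Lemma~\ref{lem:rank} hold. Take $b_j$, $v_j^{(d)}$, $r_m$ and $\eps_m$ from that lemma, and set
\[
Z_j(f):=\int f(t)b_j(x)\,\widetilde\eta_d(\dd t,\dd x),\qquad
w_1^{(d)}:=-\int_{D_1}x\,\dd\mu_d,\qquad w_l^{(d)}:=\int_{C_l}x\,\dd\mu_d,\quad l\ge2.
\]
Let $(\tau_{l,i}^{(d)},e_{l,i}^{(d)})$, $i\in\N$, be the points of $\eta_d$ in $(0,\infty)\times C_l$ in chronological order. If $\mu_d(C_l)=0$, take them to be $(\infty,0)$. The vectors $e_{l,i}^{(d)}$ are independent, identically distributed in $i$, and independent of the times. The norms of $v_j^{(d)}$ and $w_l^{(d)}$ are bounded in $d$, and those of $e_{l,i}^{(d)}$ are tight.

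Define $A_m^{(d)}(f)\in E_d$ by \eqref{eq:A}, using these objects and with $Z_j(f)$ in place of $\int f\,\dd W_j$. For fixed $m$ and large $d$,
\begin{equation}\label{eq:decomp}
S(f)=A_m^{(d)}(f)+T_m(f),
\end{equation}
where
\[
T_m(f):=U_m(f)-\sum_{j\le m}Z_j(f)v_j^{(d)}=\int_{(0,\infty)\times D_m}f(t)r_m(x)\,\widetilde\eta_d(\dd t,\dd x).
\]

\step{Step 2: Averaging out the remainder.} Put $\psi_m(f,y):=\E\|y+T_m(f)\|$ for $y\in E_d$. This is a deterministic seminorm on $\cS\oplus E_d$, and it is invariant under rearrangements of $f$.

Fix $f$ and $M$. By Lemma~\ref{lem:rank}, we can apply Lemma~\ref{lem:decouple} to $T=T_M(f)$, $Z=(Z_j(f))_{j\le M}$ and $v(z)=\sum_{j\in J}z_jv_j^{(d)}$, for any $J\subset\{1,\ldots,M\}$. Here $\delta_d=\|f\|_\infty/M+o(1)$ and
\[
\E(Z_j(f)T_M(f))=\|f\|_2^2\int b_jr_M\,\dd\mu_d,\qquad\E a(T_M(f))^2=\|f\|_2^2\,|a\circ r_M|_M^2 .
\]
Since $\psi_M(f,\cdot)$ is convex and $Z$ is centred, \eqref{eq:dec1} implies that, uniformly in $y$,
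\begin{equation}\label{eq:jensen}
\psi_M(f,y)\le\E\Bigl\|y+\sum_{j\in J}Z_j(f)v_j^{(d)}+T_M(f)\Bigr\|+o(1).
\end{equation}
Taking $y=0$ and $J=\{1,\ldots,M\}$, we get
\begin{equation}\label{eq:Tbound}
\E\|T_M(f)\|\le K(f)+o(1).
\end{equation}
Next, $T_{M-1}(f)$ is the sum of $Z_M(f)v_M^{(d)}+T_M(f)$ and an independent centred vector, namely the compensated contribution of $C_M$. So \eqref{eq:jensen} with $J=\{M\}$ and Jensen's inequality give
\begin{equation}\label{eq:mono}
\psi_M(f,y)\le\psi_{M-1}(f,y)+o(1)\quad\text{uniformly in }y,\qquad M\ge2.
\end{equation}
Finally, for $m\le M$ put
\[
R_{m,M}:=\|A_m^{(d)}(f)+T_M(f)\|-\psi_M(f,A_m^{(d)}(f)).
\]
Condition on the points of $\eta_d$ outside $D_m$, which are independent of $T$ and $Z$, and apply Lemma~\ref{lem:decouple} with $J=\{1,\ldots,m\}$. In view of \eqref{eq:Tbound}, this yields
\begin{equation}\label{eq:R}
\E R_{m,M}\to0,\qquad\limsup_{d\to\infty}\E|R_{m,m}|\le\omega_m:=C\bigl(\|f\|_2^2\eps_m^2+\|f\|_\infty K(f)/m\bigr)^{1/2}.
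\end{equation}
Note that $\omega_m\to0$ as $m\to\infty$.

\step{Step 3: Passage to the limit.} Let $\iota_d:F\to E_d$ be the random linear map sending $v_j,w_l,e_{l,i}$ to $v_j^{(d)},w_l^{(d)},e_{l,i}^{(d)}$. The formula
\[
\Psi_m^{(d)}(f+y):=\psi_m(f,\iota_dy)
\]
defines an admissible seminorm on $V$, because its restriction to $V_I$ is a function of $(e_{l,i}^{(d)})_{(l,i)\in I}$ alone. For each $m$ these seminorms are tight, and by \eqref{eq:decomp} so are the seminorms $\|S(\cdot)\|$.

By Lemma~\ref{lem:rank}(i) and Lindeberg's theorem, the variables $Z_j(f)$ with $j\le j_0$ converge jointly to $\int f\,\dd W_j$, where the $W_j$ are independent standard Brownian motions. For $j>j_0$ we have $v_j^{(d)}=0$, and we take additional independent Brownian motions. The times $\tau_{l,i}^{(d)}$ converge to Poisson arrival times with rates $\lambda_l$. For fixed $L$ and large $d$, the three families
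\[
(Z_j)_{j\le L},\qquad(\tau_{l,i}^{(d)})_{l\le L,\,i\in\N},\qquad(e_{l,i}^{(d)})_{l\le L,\,i\in\N}
\]
are independent, since $m(d)\ge L$.

Along a subsequence, all these objects therefore converge jointly. Denote the limit of $\|S(\cdot)\|$ by $N$ and that of $\Psi_m^{(d)}$ by $\Psi_m$. The $\Psi_m$ are jointly independent of the Brownian motions and the Poisson processes, and each of them is admissible. By \eqref{eq:mono}, they decrease in $m$. Their limit $\Psi$ is thus an admissible seminorm with the same independence property.

Almost surely, only finitely many of the times $\tau_{l,i}$ with $l\le m$ fall in the support of $f$, and none is a discontinuity point of $f$. Hence $\psi_M(f,A_m^{(d)}(f))$ converges, jointly with everything else, to $\Psi_M(f+A_m(f))$. Now \eqref{eq:decomp}, \eqref{eq:R} and Fatou's lemma give
\begin{equation}\label{eq:approx}
\E\bigl|N(f)-\Psi_m(f+A_m(f))\bigr|\le\omega_m .
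\end{equation}

\step{Step 4: A single seminorm suffices.} It remains to replace $\Psi_m$ by $\Psi$ in \eqref{eq:approx}. For $m<M$, put
\[
g(m,M):=\E\bigl[\Psi_m(f+A_m(f))-\Psi_M(f+A_m(f))\bigr]\ge0.
\]
By \eqref{eq:Tbound}, $|\psi_m(f,y)-\psi_M(f,y)|\le2K(f)+o(1)$ uniformly in $y$. Bounded convergence and the first relation in \eqref{eq:R} show that
\[
g(m,M)=\lim_{d\to\infty}\E\bigl[\|S(f)\|-\|A_m^{(d)}(f)+T_M(f)\|\bigr].
\]
For $m_1<\cdots<m_p$, formula \eqref{eq:decomp} gives the telescoping identity
\[
\sum_{q<p}\bigl(A_{m_q}^{(d)}(f)+T_{m_{q+1}}(f)\bigr)=(p-1)S(f)+T_{m_p}(f)-T_{m_1}(f).
\]
The triangle inequality and \eqref{eq:Tbound} then yield
\begin{equation}\label{eq:tele}
\sum_{q<p}g(m_q,m_{q+1})\le2K(f).
\end{equation}
As $M\to\infty$, $g(m,M)$ increases to $g(m):=\E[\Psi_m(f+A_m(f))-\Psi(f+A_m(f))]$. If $g(m)>c>0$ for infinitely many $m$, we can choose $m_1<m_2<\cdots$ with $g(m_q,m_{q+1})>c$ for all $q$. This contradicts \eqref{eq:tele}. Thus $g(m)\to0$, and by \eqref{eq:approx},
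\[
\E\bigl|N(f)-\Psi(f+A_m(f))\bigr|\le\omega_m+g(m)\to0,\qquad m\to\infty.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
For walks satisfying (a) and (b), the measures $\mu_d=n\mmp\{X\in\cdot\}$ meet the hypotheses of Proposition~\ref{prop:main}. Indeed,
\[
1-\bigl(1-\mmp\{\|X\|>2\eps\}\bigr)^{\lfloor nt\rfloor}\le\mmp\Bigl\{\max_{k\le nt}\|S_k\|>\eps\Bigr\},
\]
and the right-hand side is small when $t$ is small, by \eqref{eq:bmax}, or when $t=1$ and $\eps$ is large, by (a) and \eqref{eq:MS}. By Theorem~\ref{thm:tight}, every L\'evy seminorm is the limit of $N_d$ for such walks. In view of \eqref{eq:depoisson}, it has a L\'evy--It\^o representation.

Conversely, it suffices to verify (L1) and (L2) for $f\mapsto\Psi(f+A_m(f))$, since both properties pass to the limit. Fix $q$ and put $I_k:=((k-1)/q,k/q]$. Let $\xi_k$ record the increments over $I_k$ of the first $m$ Brownian motions and the first $m$ Poisson processes. The $\xi_k$ are independent and identically distributed. The vector $A_m(\ind_{I_k})$ is determined by $\xi_k$, apart from the indices of the $e_{l,i}$ occurring in it, and these indices are disjoint for different $k$.

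Now condition on all the $\xi_k$. By (A1) and (A2), for distinct $k_1,\ldots,k_p$ the conditional law of
\[
c\longmapsto\Psi\Bigl(\sum_{j\le p}c_j\bigl(\ind_{I_{k_j}}+A_m(\ind_{I_{k_j}})\bigr)\Bigr)
\]
is a fixed function of $(\xi_{k_1},\ldots,\xi_{k_p})$. By (A3), the seminorms corresponding to disjoint sets of indices are conditionally independent. This proves (L1) and (L2). The last assertion of the theorem follows from Theorem~\ref{thm:tight}. \qed

\section{Limits without jumps}

For $h\in\ell^2$, write $W_h:=\sum_jh_jW_j$.

\begin{lemma}\label{lem:dual}
In Proposition~\ref{prop:main}, suppose in addition that $\mu_d\{\|x\|>\eps\}\to0$ for every $\eps>0$. Let $\sigma$ be as in Lemma~\ref{lem:rank}. Then the limit can be written as
\[
N(f)=\sup_{(h,\ell)\in\cA}\Bigl(\int f\,\dd W_h+\ell(f)\Bigr),
\]
where $\cA$ is a countable set of pairs consisting of a vector $h\in\ell^2$ with $\|h\|_2\le\sigma$ and a linear functional $\ell$ on $\cS$. The set $\cA$ is invariant under $(h,\ell)\mapsto(-h,-\ell)$ and under rearrangements acting on $\ell$.
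\end{lemma}

\begin{proof}
All $\lambda_l$ vanish, and $\Psi(w_l)=0$ for $l\ge2$ because $\|w_l^{(d)}\|\le\mu_d(C_l)$. Since $C_1$ has been deleted, $N(f)$ is integrable. For finitely supported $z$, put
\[
\Phi(f,z):=\Psi\Bigl(f-\Bigl(\int f\,\dd t\Bigr)w_1+\sum_jz_jv_j\Bigr).
\]
This seminorm is deterministic and invariant under rearrangements of $f$. By Lemma~\ref{lem:rank}(ii), $\Phi(0,z)\le\sigma\|z\|_2$. The linear functionals $(f,z)\mapsto\ell(f)+h\cdot z$ dominated by $\Phi$ form a compact metrizable set under pointwise convergence, and they satisfy $\|h\|_2\le\sigma$. Let $\cA$ be a countable dense subset with the required invariance properties. By the Hahn--Banach theorem,
\[
N^{m}(f):=\Psi(f+A_m(f))=\sup_{(h,\ell)\in\cA}\Bigl(\sum_{j\le m}h_j\int f\,\dd W_j+\ell(f)\Bigr).
\]
Let $N'(f)$ be the supremum in the statement. Letting $m\to\infty$ for each fixed $(h,\ell)$ gives $0\le N'(f)\le N(f)$, so $N'(f)$ is integrable. On the other hand,
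\[
N^m(f)\le\E(N'(f)\mid W_1,\ldots,W_m)\longrightarrow N'(f),\qquad m\to\infty.
\]
Hence $N(f)=N'(f)$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Suppose that (c) holds and $\cM_d$ converges. By Theorem~\ref{thm:tight} and \eqref{eq:depoisson}, the limit is $\cR(N)$ for a L\'evy seminorm $N$ as in Lemma~\ref{lem:dual}. For rational $t$, let $u_\ell(t)$ be the supremum of $\ell(\ind_A)$ over rational sets $A$ of measure $t$. Any two such sets are related by a rearrangement, so
\[
\rho(s,t)=\sup_{(h,\ell)\in\cA}\bigl(W_h(t)-W_h(s)+u_\ell(t-s)\bigr).
\]
In particular, $u_\ell$ is finite. If we restrict to sets $A\subset(0,k]$ made of grid intervals of length $1/k!$, the supremum becomes the sum of the $t\,k!$ largest members of a finite list, which is concave in $t$. Letting $k\to\infty$ shows that $u_\ell$ is concave.

Clearly $u_\ell+u_{-\ell}\ge0$. Also, $u_{\pm\ell}(t)\le\rho(0,t)\mp W_h(t)$, and the right-hand side tends to zero in probability as $t\to0$. Thus $u_{\pm\ell}$ extend to continuous concave functions on $[0,\infty)$ vanishing at $0$. Their slopes $\beta^\pm$ at infinity satisfy $\beta^++\beta^-\ge0$, so they are finite. To the pair $(h,\ell)$ attach
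\[
L(t):=W_h(t)+\beta^+t,\qquad\varphi^+(t):=u_\ell(t)-\beta^+t,\qquad\varphi^-(t):=u_{-\ell}(t)+\beta^+t.
\]
The functions $\varphi^\pm$ are concave with nonnegative slopes at infinity, hence nondecreasing. This gives \eqref{eq:sup}.

Conversely, let $\rho$ be as in the theorem. For a concave nondecreasing $\varphi$ vanishing at $0$, the functional
\[
\Gamma_\varphi(f):=\int_0^\infty\varphi(\operatorname{Leb}\{f>u\})\,\dd u
\]
is the Lorentz norm of the positive part of $f$, and is therefore sublinear. Put
\[
p_i(f):=\int f\,\dd L_i+\Gamma_{\varphi_i^+}(f)+\Gamma_{\varphi_i^-}(-f),\qquad N(f):=\sup_i\max\{p_i(f),p_i(-f)\}.
\]
Then $N(\ind_{(s,t]})=\rho(s,t)$. It follows that $N$ is a.s.\ finite and is a L\'evy seminorm. Theorem~\ref{thm:tight}(iii) provides walks with $N_d\Longrightarrow N$, and it remains to check (c).

Since $\sup_i|L_i(1)|\le\rho(0,1)<\infty$, the variances of the $L_i(1)$ are bounded. The median of $\rho(0,t)$ tends to zero with $t$. The Gaussian concentration inequality therefore gives $\mmp\{\rho(0,t)\ge\eps\}=o(t)$ for every $\eps>0$. Covering $\{1,\ldots,n\}$ by $q+1$ blocks of length $\lfloor n/q\rfloor$ and using \eqref{eq:MS}, we get
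\[
\limsup_{d\to\infty}\mmp\Bigl\{\max_{k\le n}\|X_k\|>\eps\Bigr\}\le9(q+1)\,\mmp\{\rho(0,1/q)\ge\eps/60\}\to0,\qquad q\to\infty.
\]
This is equivalent to (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freeze}]
Assume (a)--(d). Then $\sigma=0$ in Lemma~\ref{lem:dual}. So every subsequential limit of $N_d$ satisfies \eqref{eq:sup} with $L_i(t)=\beta_it$, that is, $\rho(s,t)=\varphi(t-s)$ with
\[
\varphi(t)=\sup_i\max\{\beta_it+\varphi_i^+(t),\,-\beta_it+\varphi_i^-(t)\}.
\]
The triangle inequality and (L3) show that $\varphi$ is uniformly continuous on the rationals. By concavity, $\varphi(t)/t$ is nonincreasing. Since $|\beta_i|\le\varphi(1)$, the function $\varphi(t)+t\varphi(1)$ is nondecreasing. Thus $\varphi$ extends to a profile, and the range is $[0,1]_\varphi$.

\step{Necessity of (c).} Suppose that $\cM_d$ converges to a deterministic space, but that $n\mmp\{\|X\|>\eps\}\to\lambda>0$ along a subsequence. By (b), $\lambda<\infty$. Call a step \emph{large} if its norm exceeds $\eps$. Apply Lemma~\ref{lem:spread} to a step conditioned to be large, and let $r$ be the resulting constant. By \eqref{eq:bmax}, there is $t\in(0,1]$ such that, for large $d$, with probability at least $1/2$ none of the first $\lfloor nt\rfloor$ steps is large and $\max_{k\le nt}\|S_k\|\le r/4$.

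Given $K$, take $J$ from Lemma~\ref{lem:spread}. The probability that exactly $J$ of the first $\lfloor nt\rfloor$ steps are large has a positive limit. Given their positions, the large steps and the other steps are independent. So, with conditional probability at least $1/4$, the partial sums of the large steps contain an $r$-separated set of size $K$, while those of the other steps stay within $r/4$ of the origin. Hence, with probability bounded away from zero, $\cM_d$ contains an $r/2$-separated set of size $K$. For large $K$, this is incompatible with convergence to a fixed compact space.

\step{Necessity of (d).} By (c), we may replace $X$ by $X\ind_{\{\|X\|\le1\}}$. Lemma~\ref{lem:moment} then shows that $n\|\E X\|$ and $\sup_an\operatorname{Var}a(X)$ are bounded. If (d) fails, there are $a_d\in\B_d$ such that $n\operatorname{Var}a_d(X)$ stays away from zero along a subsequence. By (c) and Lindeberg's theorem, $a_d(S_n)$ has a nondegenerate normal subsequential limit. But $|a_d(S_n)|$ is at most the diameter of $\cM_d$, which converges to a constant. This contradiction proves (i). It also shows that every deterministic limit has the form stated in (ii).

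\step{Realization of a profile.} Given a profile $\varphi$, put $\beta:=\varphi(1)$. For each rational $u\in(0,1]$, take
\[
L_u(t):=-\beta t,\qquad\varphi_u^+(t):=(\varphi(u)+\beta u)\min(t/u,1),\qquad\varphi_u^-:=0.
\]
The two monotonicity conditions give $\varphi_u^+(t)\le\varphi(t)+\beta t$ on $[0,1]$, with equality at $t=u$. They also give $\beta t\le\varphi(t)$. Hence \eqref{eq:sup} equals $\varphi(t-s)$ on $[0,1]$, and Theorem~\ref{thm:cont} completes the proof of (ii).

\step{Proof of (iii).} If $\|S_{\lfloor nt\rfloor}\|\to\varphi(t)$ for all $t$, then (a) and (b) hold, and every subsequential limit of $N_d$ has range $[0,1]_\varphi$.

Conversely, let $\cM_d\Longrightarrow[0,1]_\varphi$. By the above, every subsequential limit of $N_d$ has a deterministic profile $\widetilde\varphi$, and there is an isometry $\pi:[0,1]_\varphi\to[0,1]_{\widetilde\varphi}$. We show that $\widetilde\varphi=\varphi$. If $\varphi(1)=0$, both spaces are points. Otherwise both profiles are positive on $(0,1]$, so $\pi$ is a homeomorphism of $[0,1]$. After a reflection we may assume it is increasing.

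Only countably many level sets of $\widetilde\varphi$ contain an interval. Hence there are arbitrarily small $u>0$ for which $\{\widetilde\varphi=\varphi(u)\}$ contains no interval. The continuous function $s\mapsto\pi(s+u)-\pi(s)$ takes its values in this set, so it is constant. Thus $\pi(ku)=k\pi(u)$ whenever $ku\le1$. Letting $u\to0$ gives $\pi(t)=t$, and so $\widetilde\varphi=\varphi$. This proves the convergence of $\|S_{\lfloor nt\rfloor}\|$ for rational $t$, and \eqref{eq:bmax} extends it to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\mathcal G$ be the set of laws of a.s.\ finite suprema $\sup_i|G_i|$ of Gaussian sequences.

We first show that $\mathcal G$ is weakly closed and that all its members occur. Any law in the closure of $\mathcal G$ is a limit of laws of $\|G^{(d)}\|_\infty$, with $G^{(d)}$ a finite-dimensional Gaussian vector. Write $G^{(d)}$ as a sum of $n$ independent copies of a Gaussian vector $X$. For fixed $d$ and $n\to\infty$, we have $n\mmp\{\|X\|_\infty>1/d\}\to0$, and the compound Poisson vector $S(\ind_{(0,1]})$ converges in distribution to $G^{(d)}$. Choosing $n=n(d)$ sufficiently large, we obtain the converse statement of the theorem. Moreover, Lemma~\ref{lem:dual} with $f=\ind_{(0,1]}$ shows that the law in question belongs to $\mathcal G$.

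It remains to show that a limit law of $\|\Sigma\|$, where $\Sigma:=\sum_kX_{d,k}$, lies in the closure of $\mathcal G$. After truncation, we may assume that $\|X_{d,k}\|\le\delta_d$ with $\delta_d\to0$. By Lemma~\ref{lem:moment}, $\E\|\Sigma\|^2$ is bounded. Put $Y_k:=X_{d,k}-\E X_{d,k}$, and let $\mu_d$ be the sum of the laws of the $Y_k$. By Lemma~\ref{lem:net}, the hypotheses of Lemma~\ref{lem:rank} hold. Choose $m(d)$ so slowly that $\mu_d$ is carried by $D_{m(d)}$. Then $b_j$ and $r_M$ are linear on the support of $\mu_d$.

Fix $M$, and apply Lemma~\ref{lem:decouple} with
\[
\xi_k:=r_M(Y_k),\qquad\zeta_k:=(b_j(Y_k))_{j\le M},\qquad v(z):=\sum_{j\le M}z_jv_j^{(d)}.
\]
Here $\Sigma=\E\Sigma+v(Z)+T$, and the bound on $\|\xi_k\|$ tends to zero. Therefore
\[
\limsup_{d\to\infty}\E\bigl|\|\Sigma\|-\psi(\E\Sigma+v(Z))\bigr|\le C\eps_M .
\]
The vectors $Z$ converge in distribution to a Gaussian vector $Z_\infty$, and the functions $z\mapsto\psi(\E\Sigma+v(z))$ are uniformly Lipschitz. Since $\eps_M\to0$, it suffices to show that the law of $\psi(\E\Sigma+v(Z_\infty))$ belongs to $\mathcal G$.

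The function $\psi$ is convex and $1$-Lipschitz, and $\psi(y)\ge\|y\|$ by Jensen's inequality. A supporting affine function at a point $y_0$ thus has the form $a(y)+c$, with $a\in\B_d$ and $c=\psi(y_0)-a(y_0)\ge0$. It also satisfies $-a(y)-c\le\|y\|\le\psi(y)$. Letting $y_0$ run through a countable dense set, we obtain $\psi(y)=\sup_i|a_i(y)+c_i|$. This is the required form.
\end{proof}

\section{Appendix}

\subsection{Standard inequalities}
For partial sums of independent identically distributed vectors in any Banach space, Montgomery-Smith \cite{MS} proved that
\begin{equation}\label{eq:MS}
\mmp\Bigl\{\max_{j\le k}\|S_j\|>t\Bigr\}\le9\,\mmp\{\|S_k\|>t/30\},\qquad t>0.
\end{equation}
Sudakov's minoration \cite[Theorem~3.18]{LT} gives an absolute constant $c>0$ such that a centred Gaussian vector $(G_1,\ldots,G_k)$ with $\E(G_i-G_j)^2\ge\eps^2$ for $i\ne j$ satisfies
\begin{equation}\label{eq:sudakov}
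\E\max_{i\le k}G_i\ge c\,\eps\sqrt{\log k}.
\end{equation}
Let $(\xi_k,\gamma_k)$ be independent pairs, where $\xi_k$ is a centred vector with $\|\xi_k\|\le\delta$ and $\gamma_k$ is real with $|\gamma_k|\le\beta$. Put $T:=\sum_k\xi_k$. Symmetrization and the contraction principles \cite[Lemma~6.3, Theorems~4.4 and~4.12]{LT} give
\begin{gather}
\E\sup_{\|a\|\le1}\sum_ka(\xi_k)^2\le\sup_{\|a\|\le1}\E a(T)^2+C\delta\,\E\|T\|,\label{eq:contr1}\\
\E\Bigl\|\sum_k\bigl(\gamma_k\xi_k-\E(\gamma_k\xi_k)\bigr)\Bigr\|\le4\beta\,\E\|T\|.\label{eq:contr2}
\end{gather}
We use the Efron--Stein inequality \cite[Section~3.1]{BLM} in the form $\operatorname{Var}Y\le\sum_k\E(Y-Y_k)^2$. Here $Y$ is a function of independent variables, and $Y_k$ is any function of all of them except the $k$-th.

\begin{lemma}\label{lem:moment}
Let each $\Xi_d$ be a finite sum of independent vectors of norm at most $c$, or a compound Poisson vector with jumps of norm at most $c$. If $(\|\Xi_d\|)$ is tight, then $\E\|\Xi_d\|^2$ is bounded.
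\end{lemma}

\begin{proof}
Let $\Xi_d^s$ be the difference of two independent copies of $\Xi_d$. L\'evy's inequality and the strong Markov property give
\[
\mmp\{\|\Xi_d^s\|>k(R+2c)\}\le\bigl(2\,\mmp\{\|\Xi_d^s\|>R\}\bigr)^k,\qquad k\in\N.
\]
Hence $\E\|\Xi_d-\E\Xi_d\|^2\le\E\|\Xi_d^s\|^2$ is bounded. Tightness then forces $\|\E\Xi_d\|$ to be bounded.
\end{proof}

\subsection{Walks with non-negligible steps spread out}

\begin{lemma}\label{lem:spread}
Let $Y=Y^{(d)}$ be random vectors in $E_d$ with $\liminf_d\mmp\{\|Y\|>\eps\}>0$ for some $\eps>0$. Then there are a subsequence and $r>0$ with the following property. For every $K$ there is $J$ such that, for all large $d$ in the subsequence, the first $J$ partial sums of independent copies of $Y$ contain an $r$-separated set of size $K$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. Suppose first that $\|Y-Y'\|\to0$ in probability. Then $\|Y-y_d\|\to0$ in probability for some deterministic $y_d$, and $\liminf_d\|y_d\|\ge\eps$. In this case we can take $r=\eps/2$ and $J=K$.

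Otherwise, $\mmp\{\|Y-Y'\|\ge3r\}\ge p$ along a subsequence, for some $r,p>0$. We use Kleitman's theorem \cite{Kleit}, which is valid in every normed space \cite[Section~4]{Boll}: if $k$ vectors have norm at least $1$, then at most $\binom{k}{\lfloor k/2\rfloor}$ of their $2^k$ subset sums lie in a set of diameter less than $1$.

Generate each copy of $Y$ by choosing between two independent copies with a fair coin, and condition on these pairs. Since $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le(1+k)^{-1/2}$, a sum of at least $L$ copies has norm at most $r$ with probability at most $\E(1+\operatorname{Bin}(L,p))^{-1/2}$. This is less than $1/(2K^2)$ for large $L$. The partial sums with indices $L,2L,\ldots,KL$ are then $r$-separated with probability at least $1/2$.
\end{proof}

\end{document}
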